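\documentclass[11pt]{article}
\usepackage[a4paper,width=147mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathrm O}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\spinc}{\ensuremath{\text{spin}^c}}

\title{An elementary construction of closed\\ non-\spinc{} hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Chen's theorem that, in each dimension $n\ge5$, infinitely many commensurability classes contain a closed orientable hyperbolic manifold with no \spinc{} structure. The same proof gives his more general examples, with $w_{4m-1}\ne0$ in each dimension $n\ge 4m+1$. Our manifolds are cut out by $n$ equations in the product of an explicit congruence manifold and an explicit flat manifold. Neither subgroup separability nor stably parallelizable covers are needed.
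\end{abstract}

\section{Introduction}\label{sec:intro}

An orientable manifold $M$ is spin when its Stiefel--Whitney class $w_2(M)$ vanishes, and \spinc{} when $w_2(M)$ is the reduction of an integral class. In the second case $w_3(M)=\Sq^1w_2(M)=0$, so $w_3$ obstructs \spinc{} structures. Closed orientable manifolds of dimension at most $4$ are always \spinc{}~\cite{HH}.

Among orientable hyperbolic manifolds, non-spin examples are due to Long and Reid~\cite{LR} in the cusped case and to Martelli, Riolo and Slavich~\cite{MRS} in the closed case. Reid and Sell~\cite{RS} gave cusped examples that are not \spinc{}, and Chen obtained closed ones in all possible dimensions:

\begin{thm}[{\cite[Theorem~1.1]{Chen}}]\label{thm:main}
In each dimension $n\ge5$, the closed orientable hyperbolic manifolds that are not \spinc{} fall into infinitely many commensurability classes.
\end{thm}

The purpose of this paper is to give an elementary proof. We prove directly the following stronger form, also due to Chen, whose case $m=1$ implies Theorem~\ref{thm:main}.

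\begin{thm}[{compare \cite[Theorem~1.3]{Chen}}]\label{thm:general}
Let $m\ge1$ and $n\ge4m+1$. Over each totally real number field $k\ne\QQ$ there is a closed, connected, orientable hyperbolic $n$-manifold, arithmetic of simplest type, with $w_{4m-1}\ne0$. As $k$ varies, these manifolds represent infinitely many commensurability classes.
\end{thm}

We know of two earlier proofs of Theorem~\ref{thm:main}. Chen raises the dimension one step at a time with a refinement of the embedding theorem of Kolpakov, Reid and Slavich~\cite{KRS}. Every step depends on the separability of geometrically finite subgroups~\cite{BHW}, and thus on the theory of special cube complexes. Bustamante, Reyes and Riolo~\cite{BRR} instead apply the strict hyperbolization of Charney and Davis~\cite{CD} to a flat manifold, replacing each of its cubes by a hyperbolic manifold with corners. To control characteristic classes, they first show that this piece can be made stably parallelizable, which had been an open question since~\cite{CD}. For this they combine Sullivan's theorem on stably parallelizable covers~\cite{Sullivan} with Dehn fillings of cubulated groups; in the arithmetic case they also offer an approach through congruence subgroups.

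Our proof is closest to the second one. The point is that \emph{the tangent bundle of the hyperbolic piece does not matter}. We take a flat manifold $F$ with $w_{4m-1}(F)\ne0$, a hyperbolic manifold $N$, and two maps $\phi\colon F\to\RR^n$ and $\theta\colon N\to\RR^n/\ZZ^n$, where $\theta^{-1}(0)$ is a single point $o$. We then set
\begin{equation}\label{eq:M}
M\coloneqq\{(x,z)\in N\times F\mid \theta(x)=\phi(z) \bmod \ZZ^n\}.
\end{equation}
Shrinking $\phi$ to zero shows that $M$ is homologous to $\{o\}\times F$, and $w_{4m-1}(M)\ne0$ follows at once. The local form of the equations shows that $M$ is hyperbolic. There is no induction on the dimension and no passage to an unspecified finite cover.

The ingredients have the following origins. The manifold~\eqref{eq:M} is a Charney--Davis hyperbolization of $F$. Writing a hyperbolization as a fiber product with trivial normal bundle goes back to~\cite{DJ,CD}, and hyperbolizing flat manifolds to get closed manifolds of constant curvature is the idea of~\cite{BRR}. The manifold $N$ is essentially that of~\cite[Section~6]{CD}, and $F$ is, up to circle factors, a real Bott manifold that D.~M.~Davis used for its dual Stiefel--Whitney classes (see~\cite[Section~2.3]{Davis}). What we add is the homology argument of Lemma~\ref{lemma:transfer}, which sharpens the known fact that hyperbolization preserves characteristic numbers, together with direct proofs of everything we need about $N$ and $F$. We do not recover Chen's embedding theorem, nor the non-arithmetic examples of~\cite{BRR}.

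Beyond textbook material, we quote three classical results, all of which are also used in~\cite{Chen}. They are Wu's theorem and the two facts (A) and (B) on arithmetic groups stated in Section~\ref{sec:main}.

\subsection*{Structure of the paper}
Section~\ref{sec:sw} contains the homology argument and the flat manifold $F$. In Section~\ref{sec:main} we construct $N$ and prove Theorem~\ref{thm:general}. Section~\ref{sec:explicit}, on which the proof does not depend, spells out a $5$-dimensional example.

\section{Stiefel--Whitney classes}\label{sec:sw}

Homology and cohomology have coefficients in $\ZZ_2$. By Wu's theorem~\cite[Section~11]{MS}, the Stiefel--Whitney classes of a closed smooth manifold are homotopy invariants. In particular, they do not depend on the smooth structure.

\begin{lemma}\label{lemma:transfer}
Let $N$ and $F$ be closed orientable $n$-manifolds, with smooth maps $\theta\colon N\to\RR^n/\ZZ^n$ and $\phi\colon F\to\RR^n$. Suppose that $\theta^{-1}(0)$ is a single point $o$, and that $0$ is a regular value both of $\theta$ and of $(x,z)\mapsto\theta(x)-\phi(z)$. Then~\eqref{eq:M} defines a closed orientable $n$-manifold $M$, and $w_d(F)\ne0$ implies $w_d(M)\ne0$.
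\end{lemma}

\begin{proof}
Consider the homotopy $\Psi_t(x,z)=\theta(x)-t\phi(z)$ of maps $N\times F\to\RR^n/\ZZ^n$. The regular fibers $\Psi_0^{-1}(0)=\{o\}\times F$ and $\Psi_1^{-1}(0)=M$ are homologous. Both have trivial normal bundle, so their Stiefel--Whitney classes are restrictions of those of $N\times F$. In particular $w_1(M)=0$. Moreover, for any $a\in H^{n-d}(F)$, pulled back to $N\times F$,
\[
\langle w_d(M)\,a,[M]\rangle
=\langle w_d(N\times F)\,a,[M]\rangle
=\langle w_d(N\times F)\,a,[\{o\}\times F]\rangle
=\langle w_d(F)\,a,[F]\rangle .
\]
If $w_d(F)\neq0$, Poincar\'e duality provides an $a$ for which the last number is nonzero.
\end{proof}

From now on, let $d=4m-1$ and $n\ge d+2$. On the torus $T=(S^1)^n\subset\CC^n$, define commuting involutions $s_1,\dots,s_n$ as follows:
\begin{center}
$s_i$ negates $z_i$ and, if $i\le d$, it also conjugates $z_{i+1}$ and $z_{d+2}$.
\end{center}
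They preserve orientation. They generate a group $G\simeq\ZZ_2^n$ that acts freely, since a product of distinct generators with least index $i$ sends $z_i$ to $-z_i$. Hence $F\coloneqq T/G$ is a closed orientable flat manifold, and the functions
\begin{equation}\label{eq:phi}
\phi_i(z)\coloneqq(\operatorname{Im}z_i)^2
\end{equation}
define a smooth map $\phi\colon F\to[0,1]^n\subset\RR^n$.

\begin{lemma}\label{lemma:flat}
We have $w_d(F)\ne0$.
\end{lemma}

\begin{proof}
We first derive the standard relations for a real Bott manifold (compare~\cite{KM}). Let $E_i$ be the line bundle on $F$ associated with the character of $G$ that is $-1$ on $s_i$ and $1$ on the other generators. Put $a_i=w_1(E_i)$; let $E_0$ be trivial and $a_0=0$.

The functions $\operatorname{Re}z_1,\dots,\operatorname{Re}z_n$ form a section of $E_1\oplus\dots\oplus E_n$. They vanish simultaneously, and transversely, at $2^n$ points of $T$, hence at one point of $F$. Thus $a_1\cdots a_n\ne0$. For $1\le i\le d$, the pair $(\operatorname{Re}z_i,\operatorname{Im}z_i)$ is a nowhere zero section of $E_i\oplus(E_i\otimes E_{i-1})$, so $a_i^2=a_ia_{i-1}$. Finally, the coordinate directions split $TF$ into line bundles, which gives
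\[
w(F)=(1+a_1)\cdots(1+a_d)\,(1+a_1+\dots+a_d).
\]
Let $P=a_1\cdots a_d\neq0$, and let $P_j$ be the same product with $a_j$ omitted. For distinct $i,j\in\{1,\dots,d\}$, the class $a_i$ divides $P_j$, so $a_iP_j=a_{i-1}P_j$. Lowering $i$ repeatedly, we find $a_iP_j=P$ if $i\ge j$, and $a_iP_j=0$ if $i<j$. Therefore
\[
w_d(F)=P+\sum_{i,j=1}^d a_iP_j=\Big(1+\frac{d(d+1)}2\Big)P=P,
\]
because $4$ divides $d+1$.
\end{proof}

\section{The main theorem}\label{sec:main}

Let $k\subset\RR$ be a totally real number field other than $\QQ$, with ring of integers $R$. Choose a positive $\delta\in R$ that is negative under every other embedding of $k$; this is possible because $k$ is dense in $k\otimes_\QQ\RR$. (For Theorem~\ref{thm:main} it is enough to take $k=\QQ(\sqrt p)$ and $\delta=\sqrt p$, with $p$ prime.) Consider the form
\[
f(x)=\langle x,x\rangle=-\delta x_0^2+x_1^2+\dots+x_n^2
\]
on $L=R^{n+1}$, with standard basis $e_0,\dots,e_n$. Its other Galois conjugates are positive definite. Our model of $\HH^n$ is the sheet of $\{f=-\delta\}\subset\RR^{n+1}$ through $e_0$, with its metric rescaled to curvature $-1$. Let $\OO^+(f,R)$ be the subgroup of $\OO(f,R)$ preserving this sheet. We recall two facts:
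\begin{itemize}
\item[(A)] The group $\OO^+(f,R)$ is discrete and acts cocompactly on $\HH^n$~\cite{BHC,MT}. Its finite-index subgroups are, by definition, arithmetic of simplest type over $k$.
\item[(B)] The field $k$ is an invariant of the commensurability class of $\HH^n/\OO^+(f,R)$~\cite{Vinberg,GPS}.
\end{itemize}

As a $\ZZ$-module, $L$ carries the nondegenerate integral form $b(x,y)=\operatorname{Tr}_{k/\QQ}\langle x,y\rangle$. Let $\ell\ge1$ be a common denominator for the entries of the inverse of its Gram matrix, and set
\[
\Gamma\coloneqq\{g\in\OO(f,R)\mid g\equiv1\bmod 8\ell\}.
\]
The elements of $\Gamma$ have determinant $1$, and $\Gamma$ is torsion-free by Minkowski's lemma.

The next statement is usually obtained, for a suitable level, from the spinor norm~\cite{MR}. We use a determinant instead; a similar square condition appears in~\cite{GM}.

\begin{lemma}\label{lemma:sheet}
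The group $\Gamma$ is contained in $\OO^+(f,R)$.
\end{lemma}

\begin{proof}
Let $g\in\Gamma$. Then $h=(1+g)/2$ is an endomorphism of $L$ congruent to $1$ modulo $4\ell$, so its determinant $D$ over $\ZZ$ satisfies $D\equiv1\bmod4$. We claim that $D>0$.

Since $g$ preserves $b$, we have $b(v,hv)=b(hv,hv)$ for all $v\in L\otimes\QQ$. Hence the pairing
\[
L\times L\to\QQ/\ZZ,\qquad (x,y)\mapsto b(h^{-1}x,y),
\]
is alternating. Its radical is exactly $hL$: if $v=h^{-1}x$ satisfies $b(v,L)\subset\ZZ$, then $\ell v\in L$, and so $v=x-(h-1)v\in L$. A finite abelian group with a nondegenerate alternating pairing has square order, as a maximal isotropic subgroup is its own annihilator. Thus $|D|=|L/hL|$ is an odd square. Then $|D|\equiv1\equiv D\bmod 4$, proving the claim.

Suppose now that $g$ exchanges the two sheets. Then $-g$ is an isometry of $\HH^n$. It does not have the eigenvalue $1$, since $D\neq0$, so it is loxodromic. Thus $g$ has simple eigenvalues $-\lambda$ and $-\lambda^{-1}$, with $\lambda>1$. Its remaining eigenvalues lie on the unit circle, as do those of its other Galois conjugates. As a $\ZZ$-linear map, $h$ therefore has exactly one negative eigenvalue, namely $(1-\lambda)/2$. This contradicts $D>0$.
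\end{proof}

By (A), it follows that $N\coloneqq\HH^n/\Gamma$ is a closed orientable hyperbolic manifold. For $1\le i\le n$, let $Y_i\subset N$ be the image of the hyperplane $\{x_i=0\}$.

\begin{prop}[{compare \cite[Section~6]{CD}}]\label{prop:N}
The $Y_i$ are closed, embedded, two-sided, totally geodesic hypersurfaces. They meet orthogonally, and $Y_1\cap\dots\cap Y_n$ is a single point $o$.
\end{prop}

\begin{proof}
The preimage of $Y_i$ is the union of the \emph{walls} $v^\perp\cap\HH^n$ with $v\in\Gamma e_i$. These form a locally finite family. Indeed, if the wall of $v$ meets a given compact set, then $v$ is a tangent vector at a point of that set and $f(v)=1$, so $v$ is bounded. Its other conjugates are bounded by definiteness, which leaves finitely many $v\in L$.

Suppose that the walls of $v\in\Gamma e_i$ and $v'\in\Gamma e_j$ meet at a point $x$. As $f$ is positive definite on $x^\perp$, the Cauchy--Schwarz inequality bounds $\langle v,v'\rangle$ by $1$ in absolute value under every embedding of $k$. So all conjugates of the algebraic integer $(\langle v,v'\rangle-\langle e_i,e_j\rangle)/(8\ell)$ have absolute value less than $1$, and it must vanish. Thus $v=v'$ if $i=j$, and $v\perp v'$ if $i\ne j$. In particular, the walls over $Y_i$ are disjoint, and the vectors $v$ coorient them $\Gamma$-invariantly. This proves all but the last assertion.

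Let $o$ be the image of $e_0$, and let $x\in\HH^n$ lie over any point of $Y_1\cap\dots\cap Y_n$. Then $x$ is orthogonal to vectors $v_i\in\Gamma e_i$, for $1\le i\le n$, which are orthonormal by the above. Define their cross product $v_0$ by
\[
\langle v_0,y\rangle=-\delta\det(y,v_1,\dots,v_n)\quad\text{for all }y.
\]
If $C_0,\dots,C_n$ are the cofactors of the first column, then $v_0=(C_0,-\delta C_1,\dots,-\delta C_n)$. Hence the matrix $g$ with columns $v_0,\dots,v_n$ has entries in $R$ and is congruent to $1$ modulo $8\ell$; in particular $\det g\ne0$. The definition of $v_0$ gives $f(v_0)=-\delta\det g$, while the Gram determinant of the orthogonal basis $v_0,\dots,v_n$ gives $f(v_0)=-\delta(\det g)^2$. So $f(v_0)=-\delta$, and $g\in\Gamma$. Now $x=\pm v_0=\pm ge_0$, and the sign is positive by Lemma~\ref{lemma:sheet}. Therefore $x$ lies over $o$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
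Choose smooth maps $\theta_i\colon N\to\RR/\ZZ$ such that $\theta_i^{-1}(0)=Y_i$ and, near $Y_i$, the map $\theta_i$ is the signed distance from $Y_i$. To do so, let $\theta_i$ increase from $-1/2$ to $1/2$ across a tubular neighborhood of $Y_i$, and be constant outside it. By Proposition~\ref{prop:N}, the map $\theta=(\theta_1,\dots,\theta_n)$ has $0$ as a regular value, with the single preimage $o$. With $F$ and $\phi$ as in~\eqref{eq:phi}, define $M$ by~\eqref{eq:M}.

\emph{The local equations.} Fix $(x^0,z^0)\in M$. Let $u_1,\dots,u_n$ be local coordinates on $F$, centered at $z^0$, given by the angles on $T$, and put
\[
I\coloneqq\{i\mid x^0\in Y_i\}=\{i\mid\phi_i(z^0)\in\{0,1\}\}.
\]
The function $\phi_i$ depends only on $u_i$. If $i\notin I$, its derivative at $0$ is nonzero, so the $i$-th equation of $M$ just expresses $u_i$ as a smooth function of $x$. If $i\in I$, the equation reads
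\begin{equation}\label{eq:fold}
\theta_i(x)=\varepsilon_i\sin^2u_i,
\end{equation}
for a fixed sign $\varepsilon_i$. The differentials $d\theta_i$ with $i\in I$ are independent at $x^0$, so $0$ is a regular value of $\theta-\phi$. By Lemmas~\ref{lemma:transfer} and~\ref{lemma:flat}, $M$ is a closed orientable $n$-manifold with $w_{4m-1}(M)\ne0$.

\emph{The hyperbolic structure.} The hypersurfaces $Y_i$ with $i\in I$ divide a small ball around $x^0$ into $2^{|I|}$ orthants. The equations~\eqref{eq:fold} confine $x$ to one closed orthant, and determine each $u_i$ with $i\in I$ up to sign. A neighborhood of $(x^0,z^0)$ in $M$ therefore consists of $2^{|I|}$ copies of this orthant, one for each choice of signs; two copies that differ only in the $i$-th sign are joined along $Y_i$.

Identify the ball with a lift in $\HH^n$, and let $r_i$ be the reflection in the wall through its center that lies over $Y_i$. These reflections commute, and the unfolding map
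\[
(x,z)\longmapsto\Big(\prod_{i\in I,\ u_i<0}r_i\Big)\,x
\]
is a homeomorphism from our neighborhood onto the ball. Near any point of their overlap, two such charts differ only in the choice of the lift and of the sides that are reflected, that is, by an element of the group generated by $\Gamma$ and the reflections in the walls. This group lies in $\OO^+(f,R)$, since those reflections have the form $y\mapsto y-2\langle y,v\rangle v$ with $v\in L$.

Thus $M$ has a hyperbolic structure with holonomy in $\OO^+(f,R)$. It is complete because $M$ is compact. Each component of $M$ is then a quotient $\HH^n/\Lambda$, where $\Lambda<\OO^+(f,R)$ is cocompact and so of finite index. By Wu's theorem, passing to the smooth structure of the hyperbolic charts does not change the Stiefel--Whitney classes, so some component has $w_{4m-1}\ne0$. Finally, by (B), different fields $k$ give different commensurability classes.
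\end{proof}

Taking $m=1$, we obtain orientable manifolds with $w_3\ne0$ for all $n\ge5$. This proves Theorem~\ref{thm:main}.

\section{An explicit example}\label{sec:explicit}

The manifold $M$ can also be described by a coloring, in the sense of~\cite[Section~4]{Chen}. Cutting $N$ along all the $Y_i$ gives a manifold with right-angled corners
\[
X=\{(x,t)\in N\times[0,1]^n\mid\theta(x)=t\bmod\ZZ^n\},
\]
in which the two sides of $Y_i$ become the faces $\{t_i=0\}$ and $\{t_i=1\}$. The flat manifold $F$ is made of $2^n$ cubes, each mapped homeomorphically to $[0,1]^n$ by $\phi$. Hence $M$ is made of $2^n$ copies of $X$, glued in the same pattern.

On $T$, the two faces above correspond to the reflections $c_i\colon z_i\mapsto\bar z_i$ and $c_i'\colon z_i\mapsto-\bar z_i$. Modulo $G$, these $2n$ reflections generate a vector space $\ZZ_2^n$ with basis $c_1,\dots,c_n$, and their classes are the colors of the faces. For $n=5$ and $d=3$ they are:
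\[
\begin{array}{c|ccccc}
i&1&2&3&4&5\\ \hline
t_i=0&c_1&c_2&c_3&c_4&c_5\\
t_i=1&c_1+c_2+c_5&c_2+c_3+c_5&c_3+c_4+c_5&c_4&c_5
\end{array}
\]
For $k=\QQ(\sqrt2)$ and $\delta=\sqrt2$ we may take $\ell=4$. So let $N$ be the quotient of $\HH^5$ by the principal congruence subgroup of level $32$ of the form $-\sqrt2\,x_0^2+x_1^2+\dots+x_5^2$ over $\ZZ[\sqrt2]$. Take copies $X_v$ of $X$ for $v\in\ZZ_2^5$, and glue $X_v$ to $X_{v+c}$ by the identity along every face of color $c$. The result is a closed orientable hyperbolic $5$-manifold of volume $32\operatorname{vol}(N)$, and some component of it has no \spinc{} structure.

\end{document}
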